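\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A spectral dichotomy for local times]{A spectral dichotomy for the probability tails of local times of operator-self-similar Gaussian fields}
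\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Z$ be the local time at the origin, over the unit cube, of a vector-valued Gaussian field with stationary increments that is operator-self-similar with matrix exponents $(\bE,\bH)$, and let $\lambda=\tr\bH/\tr\bE$. We show that $n^{-\lambda}\sqrt[n]{\E(Z^n)}$ and $-x^{-1/\lambda}\log\P(Z>x)$ converge whenever $Z$ exists in $L^2$. For $\lambda<1$, the local time exists and both limits are finite and positive if and only if no nontrivial linear combination of the coordinates has purely singular spectrum. Local nondeterminism is not needed. In this case the limits depend only on the absolutely continuous part of the spectral measure, and the local time measure satisfies a large deviation principle. For real-valued fields with arbitrary spectrum we find the order of the logarithmic tail, which need not be a power. We also obtain finite positive limits for intersection local times.
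\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_t\}$ be a centered Gaussian $(N,d)$-field, that is, a centered Gaussian field indexed by $\R^N$ with values in $\R^d$. All Gaussian fields below are centered, jointly measurable, and have locally bounded variance.

We write $\I=[0,1]$ and $[n]=\{1,\dots,n\}$. The symbol $|\cdot|$ stands for Euclidean norm, Lebesgue measure or cardinality, and $\dagger$ for transposition. The norms of $L^n(\P)$ and $L^p(\R^N)$ are $\|\cdot\|_n$ and $|\cdot|_p$. Hermitian matrices are ordered as quadratic forms. A sum of independent fields is written $Y\oplus W$, and $X\preceq Y$ means that each finite-dimensional covariance matrix of $X$ is at most the corresponding one of $Y$. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

Let $\Phi$ be the set of bounded Borel functions $\phi\ge0$ on $\R^N$ with bounded support and $|\phi|_1>0$. Let $g_\eps$ be the centered Gaussian density with covariance $\eps I$.

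\begin{dfn}
For $\phi\in\Phi$ put
$$
L^\eps(\phi)=L^\eps(\phi;X):=\int\phi(t)g_\eps(X_t)\dd t .
$$
We say that the local time $L(\phi)$ at the origin exists if $L^\eps(\phi)$ converges in $L^2(\P)$ as $\eps\to0$, and then $L(\phi)$ is the limit. We extend $L$ linearly to signed functions and set $Z:=L(\mathbf 1_{\I^N})$.
\end{dfn}

Averaging over small balls gives the same random variable; see Proposition \ref{basic}. Our subject is the decay of $\P(Z>x)$.

Kasahara, K\^ono and Ogawa \cite{KKO} found the order of $\log\P(Z>x)$ for a class of locally nondeterministic processes with $N=d=1$. Chen, Li, Rosi\'nski and Shao \cite{CLRS} proved that exact tail constants exist for local times and intersection local times of one-parameter fractional Brownian motions and Riemann--Liouville processes. Song \cite{Song} treated further self-similar processes.

The closest work is that of Kalbasi and Mountford \cite{KM}. They consider fields with stationary increments that are self-similar under a diagonal time exponent whose entries have rational ratios. Assuming that all the moment integrals of $Z$ are finite, they prove that $n^{-\lambda}\|Z\|_n$ has a limit in $(0,+\infty]$, with $\lambda$ as in \eqref{lambda} below. They show that the limit is finite under strong local nondeterminism, and that it can be infinite otherwise \cite[Theorem 2.6 and Remark 2.3]{KM}. The later sharp moment bounds of Lee and Xiao \cite{LeeXiao} also rest on strong local nondeterminism. Sufficient spectral conditions for that property are given in \cite{LuanXiao}.

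We remove the diagonality, rationality and moment assumptions, and we replace strong local nondeterminism by a necessary and sufficient condition. The following two properties of $X$ are our standing assumptions.

\smallskip\noindent
\textbf{Property $\fB_1$ (Stationary Increments):} $X_0=0$, and $\{X_{t+h}-X_h\}_t$ has the law of $X$ for each $h\in\R^N$.

\smallskip\noindent
\textbf{Property $\fB_2$ (Operator Self-Similarity):} There are a real $N\times N$ matrix $\bE$ whose eigenvalues have positive real parts, and a real $d\times d$ matrix $\bH$ with $\tr\bH>0$, such that $\{X_{r^{\bE}t}\}_t\overset{d}{=}\{r^{\bH}X_t\}_t$ for all $r>0$.

\smallskip
We put
\begin{equation}\label{lambda}
\lambda:=\frac{\tr\bH}{\tr\bE},\qquad\text{and}\qquad p:=\frac1{1-\lambda}\quad\text{if }\lambda<1 .
\end{equation}
Dividing both exponents by $\tr\bE$, we normalize them so that $\tr\bE=1$ and $\tr\bH=\lambda$.

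Property $\fB_1$ implies continuity in mean square. Indeed, $\E|X_h|^2=\int_{\I^N}\E|X_{t+h}-X_t|^2\dd t$, and translation is continuous on $L^2$. By Yaglom's theorem \cite{Yaglom} there is then a unique representation
$$
\E(X_sX_t^\dagger)=\int(e^{i\langle s,\xi\rangle}-1)(e^{-i\langle t,\xi\rangle}-1)F(\mathrm d\xi)+\E\bigl(Gs\,(Gt)^\dagger\bigr).
$$
Here $G$ is a centered Gaussian $d\times N$ matrix. The spectral measure $F$ lives on $\R^N\setminus\{0\}$, takes nonnegative Hermitian values, and satisfies $F(-\,\cdot)=\overline F$ and $\int(1\wedge|\xi|^2)\tr F(\mathrm d\xi)<\infty$. See \cite{DMP} for its structure under $\fB_2$. We write its Lebesgue decomposition as
$$
F(\mathrm d\xi)=f(\xi)\dd\xi+F_{\rm s}(\mathrm d\xi).
$$
The third property is assumed only where stated.

\smallskip\noindent
\textbf{Property $\fB_3$ (No Singular Direction):} There is no $v\in\R^d\setminus\{0\}$ such that $v^\dagger f v=0$ almost everywhere.

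\smallskip
For $d=1$ this says just that $F$ is not purely singular. For $d\ge2$ it allows $f(\xi)$ to be a singular matrix for every $\xi$.

Section \ref{main} states the results, and Section \ref{formulation} relates moments, tails and Laplace transforms. Upper and lower bounds are proved in Sections \ref{upper} and \ref{lower}, and the limits in Section \ref{limit}. Section \ref{real} treats real-valued fields. The Appendix collects facts about determinants.

\section{Main Results}\label{main}

\begin{thm}\label{T1}
Let $X$ be a centered Gaussian $(N,d)$-field with Properties $\fB_1$ and $\fB_2$.
\begin{enumerate}
\item[(i)] Suppose that $\lambda<1$ and that $\fB_3$ holds. There is a constant $A\in(0,\infty)$, determined by $f$ alone, such that for every $\phi\in\Phi$ the local time $L(\phi)$ exists, has finite moments, and satisfies
\begin{equation}\label{limits}
\lim_{n\to\infty}\frac{\|L(\phi)\|_n}{n^\lambda}=A|\phi|_p,
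\qquad
\lim_{x\to\infty}\frac{-\log\P(L(\phi)>x)}{x^{1/\lambda}}=\frac{\theta}{|\phi|_p^{1/\lambda}},
\end{equation}
where $\theta:=\lambda/(eA^{1/\lambda})$.
\item[(ii)] Suppose that $\lambda<1$ and that $\fB_3$ fails. For every $\phi\in\Phi$ such that $L(\phi)$ exists, the two limits in \eqref{limits} exist and equal $+\infty$ and $0$ respectively.
\item[(iii)] If $\lambda\ge1$, then $L(\phi)$ exists for no $\phi\in\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (iii) is in Section \ref{formulation}, part (ii) in Section \ref{lower}, and part (i) in Section \ref{limit}.
\end{proof}

Every field in \cite[Theorem 2.6]{KM} falls under (i) or (ii). The positivity of the tail limit stated there holds only in case (i). In that case the moment limit over a bounded Borel set $D$ is $A|D|^{1-\lambda}$, whatever the shape and position of $D$.

\begin{remark}
Case (i) contains fields that are not strongly locally nondeterministic. Take $N\ge2$, $d=1$, $0<H<1$, $G=0$ and $F=|\xi|^{-N-2H}\mathbf 1_{\mathcal K}\dd\xi$, where $\mathcal K\ne\R^N$ is a closed symmetric cone of positive measure. Suppose that $\var(X_u\mid X_{t_1},\dots,X_{t_n})\ge c\min_{0\le i\le n}|u-t_i|^{2H}$ on $\I^N$, with $t_0=0$. Blowing up near the center of the cube shows that, for $|u|=1$, $X_u$ is not in the closed span of $\{X_t:|t-u|\ge1\}$. The covariance of $X_t$ with the residual of $X_u$ is then a nonzero compactly supported function of $t$ whose Fourier transform vanishes off $\mathcal K$. This contradicts the analyticity of that transform.
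\end{remark}

The local time also defines a random measure $\mathcal L$ on $\I^N$, with $\int\phi\dd\mathcal L=L(\phi\mathbf 1_{\I^N})$ almost surely for each continuous $\phi$.

\begin{thm}\label{T2}
In case (i) of Theorem \ref{T1}, the measures $\mathcal L/x$ satisfy a large deviation principle as $x\to\infty$, in the space of finite measures on $\I^N$ with the weak topology. The speed is $x^{1/\lambda}$ and the good rate function is
$$
\mathcal J(\mu)=\theta\int_{\I^N}\Bigl(\frac{\mathrm d\mu}{\mathrm dt}\Bigr)^{1/\lambda}\dd t
$$
if $\mu$ is absolutely continuous, and $+\infty$ otherwise. In particular, conditionally on $Z>x$, the measure $\mathcal L/x$ converges in probability to Lebesgue measure.
\end{thm}
\begin{proof}
In Section \ref{limit}.
\end{proof}

In case (ii) the power $1/\lambda$ is the wrong one, and one may ask what replaces it. We answer this for all real-valued fields. Let $Q_k=k+[-\frac12,\frac12)^N$ for $k\in\Z^N$. For $d=1$ and $F\neq0$ define
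$$
\sigma_n^2:=\min_{k_1,\dots,k_n}F\Bigl(\R^N\setminus\bigcup_{i=1}^nQ_{k_i}\Bigr),
\qquad
\mathcal N(x):=\min\{n\ge1:\sigma_n\le1/x\}.
$$

\begin{thm}\label{T3}
Let $d=1$, and let $X$ have Properties $\fB_1$ and $\fB_2$. Suppose that $F\ne0$, that is, $X_t$ is not linear in $t$. Then $Z$ exists, and
$$
\|Z\|_n\asymp\frac1{\sigma_n}\quad(n\ge1),\qquad-\log\P(Z>x)\asymp\mathcal N(x)\quad(x\to\infty).
$$
\end{thm}

\begin{cor}\label{C}
Let $0<H<1$, and let $J$ be a nonempty set of positive integers. There is a Gaussian $(2,1)$-field with stationary increments, with $\{X_{rt}\}\overset d=\{r^HX_t\}$ and $\E X_t^2\asymp|t|^{2H}$, such that
$$
-\log\P(Z>2^{kH})\asymp2^{\,k+|J\cap[k]|}\qquad(k\to\infty).
$$
Hence every tail exponent in $[1/H,2/H]$ occurs. If $J$ has no asymptotic density, then no power of $x$ normalizes $-\log\P(Z>x)$ to a finite positive limit.
\end{cor}
\begin{proof}
Both statements are proved in Section \ref{real}.
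\end{proof}

The intersection local time $\mathfrak I_m$ of $m\ge2$ independent $(N_k,d)$-fields $X^k$ is the local time at the origin, over the unit cube, of
$$
\Delta(t^1,\dots,t^m):=\bigl(X^1_{t^1}-X^2_{t^2},\dots,X^{m-1}_{t^{m-1}}-X^m_{t^m}\bigr).
$$
The spectral measure of $\Delta$ is carried by finitely many proper subspaces. By Theorem \ref{T1}(ii), the moment limit in \cite[Corollary 2.1]{KM} is therefore always infinite. The next theorem gives the correct normalization when the fields share their normalized range exponent, as independent copies do. It extends the existence of the limit in \cite[Theorem 2.4]{CLRS} to fields.

\begin{thm}\label{T4}
Let $X^1,\dots,X^m$ be independent and satisfy $\fB_1$, $\fB_2$ and $\fB_3$, with exponents $(\bE_k,\bH)$ such that $\tr\bE_k=1$. If $\lambda=\tr\bH<m/(m-1)$, then $\mathfrak I_m$ exists, and the limits
$$
\lim_{n\to\infty}\frac{\|\mathfrak I_m\|_n}{n^{(m-1)\lambda}}
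\qquad\text{and}\qquad
\lim_{x\to\infty}\frac{-\log\P(\mathfrak I_m>x)}{x^{1/((m-1)\lambda)}}
$$
exist in $(0,\infty)$.
\end{thm}
\begin{proof}
In Section \ref{limit}.
\end{proof}

We do not compute $A$. For $d\ge2$ in case (ii), we determine the true order of the tail only in the setting of Theorem \ref{T4}.

\section{Formulation in moments and Laplace transforms}\label{formulation}

Let $\Gamma$ be the covariance matrix of $(X_{t_1},\dots,X_{t_n})$. The density at zero of this vector, with and without added noise, is
$$
K_n^\eps:=\det\bigl(2\pi(\Gamma+\eps I)\bigr)^{-1/2},\qquad K_n:=K_n^0\in(0,\infty].
$$
By Fubini's theorem, $\E L^\eps(\phi)^n=\int\phi^{\otimes n}K_n^\eps$. This increases to $\int\phi^{\otimes n}K_n$ as $\eps\downarrow0$. As in \cite[Proposition 3.1]{CLRS}, it follows that for any two Gaussian fields
\begin{equation}\label{mono}
X\preceq Y\quad\Longrightarrow\quad\E L^\eps(\phi;X)^n\ge\E L^\eps(\phi;Y)^n\quad\text{for all }n.
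\end{equation}
For $T>0$ put $\phi_T(t):=\phi(T^{-\bE}t)$, so that $|\phi_T|_1=T|\phi|_1$. The following is standard; compare \cite[Proposition 4.2]{KM}.

\begin{prop}\label{basic}
$L(\phi)$ exists if and only if $\int\phi^{\otimes2}K_2<\infty$. In that case $g_\eps$ may be replaced by any probability densities converging weakly to $\delta_0$, and
\begin{equation}\label{scaling}
L(\phi_T)\overset d=T^{\tr\bE-\tr\bH}L(\phi)=T^{1-\lambda}L(\phi).
\end{equation}
If $\int\phi^{\otimes n}K_n$ is finite for all $n$, it equals $\E L(\phi)^n$.
\end{prop}
\begin{proof}
Necessity follows from monotone convergence. For probability densities $h,h'$ we have $\E h(X_s)h'(X_t)\le K_2(s,t)$. Where $K_2$ is finite, the left side tends to $K_2$ as $h,h'\to\delta_0$. Dominated convergence gives the Cauchy property and shows that the limit does not depend on the densities. For \eqref{scaling}, change variables and use the densities $T^{\tr\bH}g_\eps(T^{\bH}\cdot)$; this argument also covers signed $\phi$. The last claim follows from uniform integrability.
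\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
The function $K_1$ is bounded below on bounded sets. For a ball $B$ centered at $0$, the integral $\int_{r^{\bE}B}K_1=r^{1-\lambda}\int_BK_1$ does not tend to zero with $r$. So $K_1$ is not integrable near $0$. Lemma \ref{A1} gives $K_2(s,s+u)\ge K_1(s)K_1(u)$, and $\int\phi(s)\phi(s+u)\dd s$ is continuous in $u$ and positive at $0$. Hence $\int\phi^{\otimes2}K_2=\infty$.
\end{proof}

We will use two known theorems.

\begin{thm}[Kasahara {\cite[Theorem 4]{Kasahara}}]\label{Kas}
Let $V\ge0$ be a random variable and let $\gamma,a\in(0,\infty)$. Then $n^{-\gamma}\|V\|_n\to a$ if and only if $-x^{-1/\gamma}\log\P(V>x)\to\gamma/(ea^{1/\gamma})$.
\end{thm}

\begin{thm}[{\cite[Corollary 4.6.14]{DZ}}]\label{GE}
Let $V_T$ be random elements of a locally convex Hausdorff space, exponentially tight at speed $T$. Suppose that $\lim_{T\to\infty}T^{-1}\log\E e^{T\langle\phi,V_T\rangle}$ exists and is a finite, G\^ateaux differentiable function of $\phi$ in the dual space. Then $V_T$ satisfies the large deviation principle at speed $T$, and the Legendre transform of this function is its good rate function.
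\end{thm}

\section{Upper bound}\label{upper}

Strong local nondeterminism bounds a conditional covariance from below at every point. We need such a bound only outside a set of small measure, and this follows from Bessel's inequality. The dimension count is of the kind used by Landau \cite{Landau} in sampling theory.

\begin{lem}\label{bessel}
Let $Y=(Y^1,\dots,Y^d)$ be a stationary Gaussian field with $\cov(Y_0)\ge\sigma^2I$, and let $D\subseteq\R^N$ be a Borel set. Suppose that $\var(\int\psi Y^i)\le a|\psi|_2^2$ for every $i$ and every bounded real $\psi$ vanishing outside a bounded subset of $D$. Then, for any $s_1,\dots,s_k$,
$$
\cov(Y_t\mid Y_{s_1},\dots,Y_{s_k})\ge\tfrac12\sigma^2I
$$
for all $t\in D$ outside a set of measure at most $2d^2ka/\sigma^2$.
\end{lem}
\begin{proof}
Let $(\zeta_j)$ be an orthonormal basis of the span of the coordinates of $Y_{s_1},\dots,Y_{s_k}$. It has at most $kd$ elements. With $h_j(t)=\E(\zeta_jY_t)$, the conditional covariance is $\cov(Y_0)-\sum_jh_j(t)h_j(t)^\dagger$. Since $(\int\psi h_j^i)^2\le\var(\int\psi Y^i)$, duality gives $\int_D|h_j|^2\le da$. Now apply Markov's inequality to $\sum_j|h_j|^2$.
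\end{proof}

For $S\subseteq[n]$ we write $t_S=(t_i)_{i\in S}$ and $X_{t_S}=(X_{t_i})_{i\in S}$.

\begin{lem}\label{averaged}
Assume $\fB_3$. There is a decomposition $X\overset d=(U-U_0)\oplus X'$, with $U$ stationary, that has the following property. For each $0<\beta<1/\lambda$ there is $C$ such that
$$
\int_{D^S}\bigl(\det\cov(U_{t_S}\mid U_0,U_{t_{S^c}})\bigr)^{-\beta/2}\dd t_S\le\bigl(C(|D|+n)\bigr)^{|S|}
$$
for all Borel sets $D$, all $n$, all nonempty $S\subseteq[n]$ and all $t_{S^c}$.
\end{lem}
\begin{proof}
Let $f_M=f\mathbf 1\{|\xi|\ge1/M,\ \tr f\le M\}$. The matrices $\int f_M$ are real and increase with $M$. By $\fB_3$ their kernels have trivial intersection, so we can fix $M$ with $\int f_M>0$. Let $Y$ be stationary with spectral density $f_M$. Since $f_M$ is bounded, Plancherel's theorem shows that Lemma \ref{bessel} applies to $Y$ on all of $\R^N$.

The map $X\mapsto\{r^{\bH}X_{r^{-\bE}t}\}$ preserves $F$, and therefore preserves $f$. So the spectral density of $Y^{(r)}_t:=r^{\bH}Y_{r^{-\bE}t}$ is at most $f$. As $\sup_{r\le1}\|r^{\bE}\|<\infty$, there is $\rho>0$ such that this density vanishes on $\{|\xi|\le\rho\}$ for all $r\le1$. Let $U$ be stationary with spectral density $f\mathbf 1\{|\xi|>\rho\}$. Then $X$ decomposes as claimed. For each $r\le1$, $U$ is in law the sum of $Y^{(r)}$ and an independent field.

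We have $\det r^{\bH}=r^\lambda$ and $\det r^{\bE}=r$. Thus Lemmas \ref{bessel} and \ref{A1} give, for $k\ge1$ and $r\le1$,
$$
\bigl|\{t:\det\cov(U_t\mid U_{s_1},\dots,U_{s_k})<cr^{2\lambda}\}\bigr|\le Ckr .
$$
Taking $r=2^{-j}$ and summing, we get
$$
\int_D\bigl(\det\cov(U_t\mid U_{s_1},\dots,U_{s_k})\bigr)^{-\beta/2}\dd t
\le C|D|+Ck\sum_{j\ge0}2^{-j(1-\beta\lambda)}\le C(|D|+k).
$$
Factor the determinant in the statement by Lemma \ref{A1}, and integrate the variables one at a time, starting from the last. Each factor involves at most $n$ conditioning points.
\end{proof}

The next lemma compares the local time with its smoothed version up to a small additive error. This is what allows us to keep exact constants. It holds for any Gaussian field.

\begin{lem}\label{smoothing}
Fix $\phi\in\Phi$, $n\ge1$, $\beta\in(1,2]$, $c_0\ge1$ and $b>0$. Suppose that for each nonempty $S\subseteq[n]$ there is a measurable matrix function $\Sigma_S$ of $(t_1,\dots,t_n)$, with diagonal entries at most $c_0$, such that
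$$
0\le\Sigma_S\le\cov(X_{t_S}\mid X_{t_{S^c}}),\qquad
\sup_{t_{S^c}}\int\prod_{i\in S}\phi(t_i)\,(\det\Sigma_S)^{-\beta/2}\dd t_S\le b^{|S|}.
$$
For $0<\eps\le1$ put $\omega=((2c_0)^d\eps)^{(\beta-1)/2}$. Then
$$
\int\phi^{\otimes n}K_n\le\E\bigl(L^\eps(\phi)+\omega b\bigr)^n .
$$
\end{lem}
\begin{proof}
Almost everywhere on $\{\phi>0\}^n$ all the $\Sigma_S$ are invertible, and so is $\Gamma\ge\Sigma_{[n]}$. Fix such a point. Expansion in principal minors gives
$$
(K_n/K_n^\eps)^2=\det(I+\eps\Gamma^{-1})=\sum_{S\subseteq[n]}w_S,
\qquad w_S:=\sum_J\eps^{|J|}\det(\Gamma^{-1})_J,
$$
where $J$ runs over the subsets of $[n]\times[d]$ whose projection to $[n]$ is $S$, and $w_\emptyset=1$. Consequently
\begin{equation}\label{expand}
K_n\le\sum_SK_n^\eps\sqrt{w_S}.
\end{equation}

Let $S\ne\emptyset$ and $V=\cov(X_{t_S}\mid X_{t_{S^c}})$. The block of $\Gamma^{-1}$ indexed by $S\times[d]$ is $V^{-1}$. This gives two bounds on $w_S$. First,
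$$
w_S\le u_S:=\det(I+\eps V^{-1}),\qquad u_S\ge1 .
$$
Second, $V^{-1}\le\Sigma_S^{-1}$. A principal minor of $\Sigma_S^{-1}$ equals the complementary minor of $\Sigma_S$ divided by $\det\Sigma_S$, so by Hadamard's inequality it is at most $c_0^{d|S|}/\det\Sigma_S$. There are at most $2^{d|S|}$ sets $J$, and each has $|J|\ge|S|$. Hence
$$
w_S\le\bigl((2c_0)^d\eps\bigr)^{|S|}/\det\Sigma_S .
$$

Now factor $\det(\Gamma+\eps I)$ by Lemma \ref{A1}. Conditioning on noisy values of $X_{t_{S^c}}$ leaves a larger covariance than conditioning on the exact values. Therefore
$$
K_n^\eps\le K^\eps_{n-|S|}(t_{S^c})\det(V+\eps I)^{-1/2}
\le K^\eps_{n-|S|}(t_{S^c})\,(u_S\det\Sigma_S)^{-1/2},
$$
with $K_0^\eps=1$. Since $w_S/u_S\le\min(1,w_S)\le w_S^{\beta-1}$, we obtain
$$
K_n^\eps\sqrt{w_S}\le K^\eps_{n-|S|}(t_{S^c})\,\omega^{|S|}(\det\Sigma_S)^{-\beta/2}.
$$
Insert this in \eqref{expand}, multiply by $\phi^{\otimes n}$, and integrate first in $t_S$. The result is at most $\sum_k\binom nk(\omega b)^k\,\E L^\eps(\phi)^{n-k}$.
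\end{proof}

\begin{prop}\label{up}
Assume $\fB_3$ and $\lambda<1$, and let $\phi\in\Phi$. Then $L(\phi)$ exists and $\|L(\phi)\|_n\le Cn^\lambda$. Moreover, there are $C,\delta>0$ such that for all $T\ge1$ and $0<\eps\le1$,
\begin{equation}\label{laplace}
\E e^{L^\eps(\phi_T)}\le\E e^{L(\phi_T)}\le2e^{C\eps^\delta T}\,\E e^{L^\eps(\phi_T)}.
\end{equation}
\end{prop}
\begin{proof}
Choose $1<\beta<\min(2,1/\lambda)$ and put $\delta=(\beta-1)/2$. Let $\Sigma_S=\cov(U_{t_S}\mid U_0,U_{t_{S^c}})$, with $U$ from Lemma \ref{averaged}. This is the conditional covariance of $X_{t_S}$ given $X_{t_{S^c}}$, $U_0$ and $X'$. So Lemma \ref{smoothing} applies to $\phi_T$ with $b=C(T+n)$. Together with Proposition \ref{basic} it shows that $L(\phi_T)$ exists and that
\begin{equation}\label{momentcomp}
\E L^\eps(\phi_T)^n\le\E L(\phi_T)^n\le\E\bigl(L^\eps(\phi_T)+C\eps^\delta(T+n)\bigr)^n .
\end{equation}
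Take $\eps=1$ and $T=n$. As $L^1(\phi_n)\le n|\phi|_1$, \eqref{scaling} gives $\|L(\phi)\|_n\le Cn^\lambda$.

It follows that $\E L(\phi_T)^n/n!\le(C(T/n)^{1-\lambda})^n$. This is at most $2^{-n}$ for $n>C'T$, so these terms contribute at most $1$ to the exponential series. Applying \eqref{momentcomp} to the other terms gives \eqref{laplace}.
\end{proof}

\section{Finite-range approximation and lower bound}\label{lower}

We now show that confining the singular and low-frequency parts of $X$ near zero has negligible exponential cost. This parallels the work of Feldheim, Feldheim and Mukherjee \cite{FFM}. They showed that the ball exponent of a stationary Gaussian process is continuous in the spectral measure, and is positive exactly when that measure has an absolutely continuous component.

Fix a closed cube $B$ centered at the origin and let $B_T=T^{\bE}B$, so that $|B_T|=T|B|$. For a Gaussian field $W$, with covariance operator $\sC$ on $L^2(B_T;\mathbb C^d)$, define
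$$
\kappa_T(W):=-\log\E\exp\Bigl(-\frac12\int_{B_T}|W_t|^2\dd t\Bigr)=\frac12\log\det(I+\sC),
$$
and $\kappa(W):=\limsup_{T\to\infty}\kappa_T(W)/T$. The covariance operator of a sum of $k$ jointly Gaussian fields is at most $k$ times the sum of their covariance operators. So Lemma \ref{A2} gives
\begin{equation}\label{quasi}
\kappa\Bigl(\sum_{i=1}^kW^i\Bigr)\le k\sum_{i=1}^k\kappa(W^i),\qquad\kappa(aW)\le\max(1,a^2)\,\kappa(W).
\end{equation}

\begin{lem}\label{cost}
With $C$ depending only on $B$, $N$ and $d$, the following hold.
\begin{enumerate}
\item[(a)] $\kappa(W)\le C\sup_t\E|W_t|^2$.
\item[(b)] If $W_t$ is an affine function of $t$, then $\kappa(W)=0$.
\item[(c)] If $W$ is stationary with singular spectral measure, then $\kappa(W)=0$.
\item[(d)] If $W_0=0$ and $\E|W_s-W_t|^2\le\gamma^2|s-t|^2$ with $0<\gamma\le1$, then $\kappa(W)\le C\sqrt\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
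Part (a) is the bound $\log\det(I+\sC)\le\tr\sC$. In (b), $\sC$ has bounded rank and its trace grows at most polynomially in $T$, so $\kappa_T(W)=O(\log T)$.

(c) Let $\nu$ be the trace of the spectral measure. The functions $k_T=(2\pi)^{-N}|B_T|^{-1}|\widehat{\mathbf 1_{B_T}}|^2$ are probability densities. They converge weakly to $\delta_0$, because $k_T(\xi)=Tk_1(T^{\bE^\dagger}\xi)$. Since $B_T$ is a parallelepiped, the functions $|B_T|^{-1/2}e^{i\langle\xi,t\rangle}$ form an orthonormal basis of $L^2(B_T)$ when $\xi$ runs over any translate of a certain lattice of covolume $(2\pi)^N/|B_T|$. The $d$ diagonal entries of $\sC$ at frequency $\xi$ are at most $(2\pi)^N(k_T*\nu)(\xi)$. Applying Lemma \ref{A2} and averaging over the translates, we find
$$
\frac{\kappa_T(W)}T\le C\int\log\bigl(1+(2\pi)^Nk_T*\nu\bigr)\dd\xi .
$$
Let $O$ be an open set of small Lebesgue measure with $\nu(O^c)=0$. The integral over $O^c$ tends to $0$, since $k_T*\nu\to\nu$ weakly. By $\log(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality, the integral over $O$ is at most $C(|O|\,\nu(\R^N))^{1/2}$. Let $|O|\to0$.

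(d) Put $\ell=\gamma^{-1/2}$ and tile $\R^N$ by cubes of side $\ell$ centered at the points of $\ell\Z^N$. Let $\overline W$ equal $W_z$ on the cube with center $z$. By (a), $\kappa(W-\overline W)\le C\gamma$.

Let $\mathcal G$ be the set of centers of the closed cubes that meet $B_T$. For large $T$ these cubes lie in $2B_T$, so $|\mathcal G|\le CT\ell^{-N}$. Let $V_z=\zeta_z+\ell^{N/2}W_z$, where the $\zeta_z$ are standard Gaussian vectors, independent of each other and of $W$. Then
$$
2\kappa_T(\overline W)\le\log\det\cov(V_z:z\in\mathcal G).
$$
As $B_T$ is connected, we can list $\mathcal G$, starting at $0$, so that each later point $z$ has an earlier point $z'$ with $|z-z'|\le\sqrt N\ell$. Replacing $V_z$ by $V_z-V_{z'}$ preserves the determinant. By Hadamard's inequality its logarithm is at most $d|\mathcal G|\log(2+N\ell^{N-2})$. Hence $\kappa(\overline W)\le C\ell^{-N}\log(2+N\ell^{N-2})\le C/\ell$, and \eqref{quasi} finishes the proof.
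\end{proof}

A Gaussian field $Y$ has \emph{finite range} $R$ if $Y_s$ and $Y_t$ are independent whenever $\max_i|s_i-t_i|\ge R$.

\begin{prop}\label{approx}
There are stationary Gaussian fields $Y^j$ of finite range, whose laws depend only on $f$ and $j$, such that the following hold for every $B$.
\begin{enumerate}
\item[(a)] Under a jointly Gaussian coupling, $\kappa(X-Y^j)\to0$. Moreover $\kappa(X)<\infty$, and $\kappa(v^\dagger X)=0$ for every $v\in\R^d$ with $v^\dagger fv=0$ almost everywhere.
\item[(b)] There are Gaussian fields $W^j$ and numbers $\eta_j\to0$ such that $X\preceq Y^j\oplus W^j$ and $Y^j\preceq X\oplus W^j$, and, for each large $j$,
\begin{equation}\label{small}
\P\Bigl(\int_{B_T}|W_t^j|\dd t\le\eta_jT\Bigr)\ge e^{-\eta_jT}\qquad\text{for all large }T.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(a) Realize $X$ as a sum of four independent fields,
$$
X_t=Gt+X_t^{\rm low}+(S_t-S_0)+(U_t-U_0).
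$$
Here $X^{\rm low}$ has stationary increments and spectral measure $F$ restricted to $\{|\xi|\le1/j\}$. The fields $S$ and $U$ are stationary, with spectral measures $F_{\rm s}$ and $f\dd\xi$ restricted to $\{|\xi|>1/j\}$.

We can write $U$ as the convolution of a $d$-dimensional white noise with a real matrix kernel in $L^2$, whose Fourier transform is a multiple of $f^{1/2}\mathbf 1\{|\xi|>1/j\}$. Truncating the kernel gives a stationary field $Y^j$ of finite range with $\E|U_t-Y_t^j|^2\le1/j$. Now
$$
X_t-Y_t^j=(U_t-Y_t^j)+(Gt-S_0-U_0)+S_t+X^{\rm low}_t .
$$
The four parts of Lemma \ref{cost} apply to these four terms in order, the last because $\int_{|\xi|\le1/j}|\xi|^2\tr F(\mathrm d\xi)\to0$. So $\kappa(X-Y^j)\to0$. Since $\kappa(Y^j)<\infty$, we get $\kappa(X)<\infty$. If $|v|=1$ and $v^\dagger fv=0$ almost everywhere, then $v^\dagger$ annihilates the kernel. Hence $v^\dagger Y^j=0$ and $\kappa(v^\dagger X)\le\kappa(X-Y^j)\to0$.

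(b) From $\kappa(\sqrt\delta X)\le2\kappa(\sqrt\delta\,Y^i)+2\kappa(X-Y^i)$ for $\delta\le1$, and Lemma \ref{cost}(a), we see that $\kappa(\sqrt\delta X)\to0$ as $\delta\to0$. Choose $\delta_j\downarrow0$ with $\kappa(X-Y^j)/\delta_j\to0$. Let $W^j$ be the sum of independent copies of $\sqrt{\delta_j}\,X$ and $\sqrt{1+1/\delta_j}\,(X-Y^j)$. Then $\kappa(W^j)\to0$. Both dominations follow by applying
$$
|x^2-y^2|\le\delta x^2+(1+1/\delta)(x-y)^2
$$
to a linear functional of $X$ and the same functional of $Y^j$, and taking expectations.

Finally, if $\kappa(W)<\eta$, then for large $T$
$$
\P\Bigl(\int_{B_T}|W_t|^2\dd t\le4\eta T\Bigr)\ge e^{-\eta T}-e^{-2\eta T}\ge e^{-2\eta T}.
$$
The Cauchy--Schwarz inequality turns this into \eqref{small}.
\end{proof}

\begin{prop}\label{low}
Suppose that $L(\phi)$ exists. There are $c_1,c_2>0$ such that
\begin{equation}\label{lowtail}
\P\bigl(L(\phi)>c_2aT^\lambda\bigr)\ge e^{-2c_1T}\qquad\text{for all large }T
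\end{equation}
holds with $a=1$. If $\fB_3$ fails, it holds for every $a\ge1$, with $c_1,c_2$ independent of $a$.
\end{prop}
\begin{proof}
We may assume that $|\phi|_1=1$ and that $\phi$ vanishes off $B$. Let $v$ be a unit vector, chosen so that $v^\dagger fv=0$ almost everywhere if $\fB_3$ fails. Put $M=I+(a-1)vv^\dagger$, so that $\det M=a$. In both cases of the statement, \eqref{quasi} and Proposition \ref{approx}(a) give $\kappa(MX)\le2\kappa(X)$. Set $c_1=2\kappa(X)+1$ and
$$
w:=\exp\Bigl(-\frac12\int_{B_T}|MX_t|^2\dd t\Bigr)\le1 .
$$
For large $T$ we have $\E w\ge e^{-c_1T}$.

Under the probability measure $\mathbb Q=w\P/\E w$ the field $X$ is still centered Gaussian, as one sees by diagonalizing the quadratic form. Jensen's inequality gives $\E_{\mathbb Q}\log(1/w)\le\log\E_{\mathbb Q}(1/w)=-\log\E w$. Thus $\int_{B_T}\E_{\mathbb Q}|MX_t|^2\dd t\le2c_1T$. Letting $\eps\to0$ in $\E_{\mathbb Q}L^\eps(\phi_T)$, and then using Jensen's inequality for the density $\phi_T/T$, we obtain
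\begin{align*}
\E_{\mathbb Q}L(\phi_T)&=\int\phi_T(t)\det(2\pi\cov_{\mathbb Q}X_t)^{-1/2}\dd t\\
&\ge a\int\phi_T(t)\bigl(2\pi\E_{\mathbb Q}|MX_t|^2\bigr)^{-d/2}\dd t
\ge aT(4\pi c_1|\phi|_\infty)^{-d/2}=:2c_2aT .
\end{align*}
By the Cauchy--Schwarz inequality,
$$
2c_2aT\,\E w\le\E\bigl(wL(\phi_T)\bigr)\le c_2aT\,\E w+\|L(\phi_T)\|_2\,\P\bigl(L(\phi_T)>c_2aT\bigr)^{1/2}.
$$
For large $T$ we have $\|L(\phi_T)\|_2=T^{1-\lambda}\|L(\phi)\|_2\le c_2aT$. The last probability is then at least $(\E w)^2$, and \eqref{scaling} gives \eqref{lowtail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By \eqref{lowtail}, the upper limit of $-x^{-1/\lambda}\log\P(L(\phi)>x)$ is at most $2c_1(c_2a)^{-1/\lambda}$ for every $a\ge1$. So the tail limit is $0$. For each $y>0$ it follows that
$$
n^{-\lambda}\|L(\phi)\|_n\ge y\,\P\bigl(L(\phi)>yn^\lambda\bigr)^{1/n}\longrightarrow y,
$$
and the moment limit is $+\infty$.
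\end{proof}

\section{Existence of the limit}\label{limit}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Existence of $L(\phi)$ and of its moments is in Proposition \ref{up}. Define
$$
\Lambda_T(\phi):=\frac1T\log\E e^{L(\phi_T)},\qquad\Lambda_T^\eps(\phi;Y):=\frac1T\log\E e^{L^\eps(\phi_T;Y)}.
$$

\noindent\textbf{Step 1: Three approximations.}
Let $\phi\in\Phi$ and take $B$ containing its support. By \eqref{laplace},
\begin{equation}\label{ap1}
\limsup_{T\to\infty}|\Lambda_T(\phi)-\Lambda_T^\eps(\phi;X)|\le C\eps^\delta .
\end{equation}

By \eqref{mono} and Proposition \ref{approx}(b), $\Lambda_T^\eps(\phi;X)\ge\Lambda_T^\eps(\phi;Y^j\oplus W^j)$. The function $g_\eps$ is Lipschitz. So on the event in \eqref{small}, which is independent of $Y^j$,
$$
L^\eps(\phi_T;Y^j+W^j)\ge L^\eps(\phi_T;Y^j)-C_\eps\eta_jT .
$$
The same reasoning applies with $X$ and $Y^j$ exchanged. Hence
\begin{equation}\label{ap2}
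\limsup_{T\to\infty}|\Lambda_T^\eps(\phi;X)-\Lambda_T^\eps(\phi;Y^j)|\le(C_\eps+1)\eta_j .
\end{equation}

Let $Y^j$ have range $R$. For $\ell>R$ and $z\ge0$ put
$$
\pi_{\eps,j,\ell}(z):=\ell^{-N}\log\E\exp\Bigl(z\int_{[0,\ell-R]^N}g_\eps(Y_t^j)\dd t\Bigr).
$$
We claim that
\begin{equation}\label{ap3}
\limsup_{T\to\infty}\Bigl|\Lambda_T^\eps(\phi;Y^j)-\int\pi_{\eps,j,\ell}(\phi(t))\dd t\Bigr|\le g_\eps(0)|\phi|_1\frac{NR}\ell .
\end{equation}
Both terms on the left are $g_\eps(0)$-Lipschitz in $\phi\in L^1$, so we may assume that $\phi$ is continuous. Since $\|T^{-\bE}\|\to0$, the function $\sum_{u\in\ell\Z^N}\phi_T(u)\mathbf 1_{u+[0,\ell-R]^N}$ is within $T(|\phi|_1NR/\ell+o(1))$ of $\phi_T$ in $L^1$. If we substitute it for $\phi_T$, the blocks contribute independently, and $\Lambda_T^\eps$ becomes
$$
\frac{\ell^N}T\sum_{u\in\ell\Z^N}\pi_{\eps,j,\ell}\bigl(\phi(T^{-\bE}u)\bigr).
$$
This is a Riemann sum for the integral in \eqref{ap3}, and the claim follows.

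\smallskip\noindent\textbf{Step 2: The limit for nonnegative weights.}
Letting $\ell\to\infty$ in \eqref{ap3} shows that $\Lambda_T^\eps(\phi;Y^j)$ converges as $T\to\infty$. Letting $j\to\infty$ in \eqref{ap2}, and then $\eps\to0$ in \eqref{ap1}, shows the same for $\Lambda_T^\eps(\phi;X)$ and $\Lambda_T(\phi)$. All the limits are finite, and
$$
\Lambda(\phi):=\lim_{T\to\infty}\Lambda_T(\phi)=\lim_{\eps\to0}\lim_{j\to\infty}\lim_{\ell\to\infty}\int\pi_{\eps,j,\ell}(\phi(t))\dd t .
$$
In particular $\Pi(z):=\Lambda(z\mathbf 1_{\I^N})$ is the iterated limit of $\pi_{\eps,j,\ell}(z)$, so it is determined by $f$. If $\phi$ takes finitely many values, then $\Lambda(\phi)=\int\Pi(\phi(t))\dd t$.

By \eqref{scaling}, $\Lambda_T(s^{1-\lambda}\phi)=s\Lambda_{sT}(\phi)$ for $s>0$. Hence $\Pi(z)=\alpha z^p$, with $\alpha=\Pi(1)$. Proposition \ref{low} gives $\Pi(z)\ge c_2z-2c_1$, so $\alpha>0$. Since $\Lambda$ is monotone, approximation by simple functions from both sides yields $\Lambda(\phi)=\alpha|\phi|_p^p$ for all $\phi\in\Phi$.

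\smallskip\noindent\textbf{Step 3: Signed weights.}
Let $\phi=\phi_+-\phi_-$ be bounded with bounded support. Then $\Lambda_T(\phi)\le\Lambda_T(\phi_+)$. For $h>0$, convexity of $\Lambda_T$ gives
$$
(1+h)\Lambda_T(\phi_+)\le h\Lambda_T(\phi)+\Lambda_T(\phi_++h\phi_-).
$$
As $\phi_+\phi_-=0$, Step 2 implies $\liminf\Lambda_T(\phi)\ge\alpha|\phi_+|_p^p-\alpha h^{p-1}|\phi_-|_p^p$. Since $p>1$, we can let $h\to0$ and conclude that
\begin{equation}\label{pressure}
\lim_{T\to\infty}\frac1T\log\E\exp\bigl(T^{1-\lambda}L(\phi)\bigr)=\alpha\int\phi_+^p\dd t .
\end{equation}

\noindent\textbf{Step 4: Tails and moments.}
Let $\phi\in\Phi$, and apply \eqref{pressure} to $z\phi$ for $z\in\R$. The limit is finite and differentiable in $z$, and exponential tightness follows from Markov's inequality. By Theorem \ref{GE}, $T^{-\lambda}L(\phi)$ satisfies a large deviation principle whose rate at $y\ge0$ is
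\begin{equation}\label{legendre}
\sup_{z\ge0}\bigl(zy-\alpha z^p|\phi|_p^p\bigr)=\theta\Bigl(\frac y{|\phi|_p}\Bigr)^{1/\lambda},\qquad\theta:=\lambda(p\alpha)^{-(1-\lambda)/\lambda}.
\end{equation}
This rate is continuous and increasing, which gives the tail limit in \eqref{limits}. Theorem \ref{Kas} gives the moment limit, with $A=(\lambda/(e\theta))^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Along a subsequence of $\eps\to0$, the integrals of a countable dense subset of $C(\I^N)$ against $g_\eps(X_t)\dd t$ converge almost surely. So these measures converge weakly, and their limit is $\mathcal L$.

Regard $T^{-\lambda}\mathcal L$ as an element of the dual of $C(\I^N)$ with the weak-$*$ topology. Positive measures of mass at most $y$ form a compact set, so \eqref{limits} gives exponential tightness. The limit \eqref{pressure} is G\^ateaux differentiable. Theorem \ref{GE} therefore applies, and the principle restricts to the closed cone of positive measures. On this cone, by \eqref{legendre}, the rate function is
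$$
\theta\Bigl(\sup\Bigl\{\int\phi\dd\mu:\ 0\le\phi\in C(\I^N),\ |\phi|_p\le1\Bigr\}\Bigr)^{1/\lambda}.
$$
This equals $\mathcal J(\mu)$, because $p$ and $1/\lambda$ are conjugate exponents.

By Jensen's inequality, Lebesgue measure is the unique minimizer of $\mathcal J$ on the closed set $\{\mu(\I^N)\ge1\}$, with value $\theta$. As $\mathcal J$ is good, removing an open neighborhood of the minimizer makes the infimum larger than $\theta$. The large deviation upper bound and \eqref{limits} now give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $D_T^k=T^{\bE_k}\I^{N_k}$ and $D_T=\prod_kD_T^k$. Put
$$
\mathcal F_n^\eps(X^1,\dots,X^m):=n^{-m}L^\eps(\mathbf 1_{D_n};\Delta)\in[0,g_\eps(0)].
$$

\noindent\textbf{Step 1: Smoothing.}
Decompose each $X^k$ as in Lemma \ref{averaged}, with stationary part $U^k$. Given $n$ points $t_i=(t_i^1,\dots,t_i^m)$ and a nonempty $S\subseteq[n]$, let
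$$
\Sigma_S^k=\cov\bigl(U^k_{t_S^k}\mid U_0^k,U^k_{t_{S^c}^k}\bigr).
$$
Let $V_k$ be independent Gaussian vectors with these covariances, and set $\Sigma_S=\cov(V_1-V_2,\dots,V_{m-1}-V_m)$. Further conditioning shows that, after reordering coordinates, $\Sigma_S\le\cov(\Delta_{t_S}\mid\Delta_{t_{S^c}})$. The diagonal entries of $\Sigma_S$ are bounded. Following the proof of \cite[Theorem 2.5]{KM}, for each $l$ we have
$$
\det\Sigma_S=\det\cov(V_k-V_l:k\ne l)\ge\prod_{k\ne l}\det\Sigma_S^k .
$$
The geometric mean over $l$ gives $\det\Sigma_S\ge\prod_k(\det\Sigma_S^k)^{(m-1)/m}$.

Choose $\beta\in(1,2]$ with $\beta(m-1)/m<1/\lambda$. By Lemma \ref{averaged}, Lemma \ref{smoothing} applies to $\Delta$ and $\mathbf 1_{D_T}$ with $b=C(T+n)^m$. So $\mathfrak I_m$ exists and has finite moments. The exponents of $\Delta$ have traces $m$ and $(m-1)\lambda$. Taking $T=n$ and using the first equality in \eqref{scaling}, we get
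\begin{equation}\label{inter}
\|\mathcal F_n^\eps\|_n\le n^{-(m-1)\lambda}\|\mathfrak I_m\|_n\le\|\mathcal F_n^\eps\|_n+C\eps^{(\beta-1)/2}.
\end{equation}
The middle term is therefore bounded above. It is also bounded away from zero. Indeed, Jensen's inequality, the bound $|\Delta|^2\le4\sum_k|X^k|^2$, and the finiteness of $\kappa(2X^k)$ give
$$
\E(\mathcal F_n^1)^n\ge c^n\prod_k\E\exp\Bigl(-2\int_{D_n^k}|X_t^k|^2\dd t\Bigr)\ge e^{-Cn}.
$$
By \eqref{inter} and Theorem \ref{Kas}, it remains to prove that $\|\mathcal F_n^\eps\|_n$ converges for each $\eps$.

\smallskip\noindent\textbf{Step 2: Reduction to finite range.}
Adding a field $W^k$ to the $k$-th argument changes $\mathcal F_n^\eps$ by at most $C_\eps n^{-1}\int_{D_n^k}|W^k|$. Apply Proposition \ref{approx}(b) to each $X^k$, obtaining independent fields $Y^{k,j}$. As in the proof of \eqref{ap2}, for large $n$,
$$
\|\mathcal F_n^\eps(X^1,\dots,X^m)\|_n\ge e^{-m\eta_j}\bigl(\|\mathcal F_n^\eps(Y^{1,j},\dots,Y^{m,j})\|_n-C_\eps\eta_j\bigr).
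$$
The same holds with the two families exchanged. So it suffices to prove convergence for independent stationary fields of finite range $R$.

\smallskip\noindent\textbf{Step 3: Independent blocks.}
For $\ell>R$, consider the blocks $u+[0,\ell-R]^{N_k}$, $u\in\ell\Z^{N_k}$, that lie in $D_n^k$. Their number is asymptotic to $n\ell^{-N_k}$. The normalized occupation measures of the $k$-th field over these blocks are independent and identically distributed; let $\nu_n^k$ be their average. Up to a uniform error $C/\ell+o(1)$, $\mathcal F_n^\eps$ equals
$$
\Psi(\nu_n^1,\dots,\nu_n^m):=\int g_\eps(x_1-x_2,\dots,x_{m-1}-x_m)\prod_k\nu_n^k(\mathrm dx_k).
$$
Sanov's theorem gives a large deviation principle, with a good rate function, for the empirical measure of independent identically distributed elements of a Polish space. Apply it to the occupation measures, and use the contraction principle for the barycenter map and the independence in $k$. It follows that $(\nu_n^k)_k$ satisfies a large deviation principle at speed $n$ with a good rate function. Since $\log\Psi$ is weakly continuous and bounded above, Varadhan's lemma shows that $n^{-1}\log\E\Psi^n$ converges; see \cite[Theorems 6.2.10, 4.2.1 and 4.3.1]{DZ}. Letting $\ell\to\infty$ completes the proof.
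\end{proof}

\section{Real-valued fields with arbitrary spectrum}\label{real}

In this section $d=1$ and $F\ne0$, so that $\bH=\lambda$. With $\Theta_s=e^{s\bE^\dagger}$, self-similarity gives
\begin{equation}\label{hom}
F(\Theta_s\,\cdot)=e^{-2\lambda s}F .
\end{equation}
Thus $F(Q_0)=\infty$ and $F$ has unbounded support. If $w_1\ge w_2\ge\cdots$ are the positive masses $F(Q_k)$ with $k\ne0$, then $\sigma_n^2=\sum_{j\ge n}w_j\in(0,\infty)$. Estimating eigenvalues through masses of unit cubes, as in Step 2 below, is a device of Birman and Solomyak \cite{BS}.

\begin{lem}\label{regular}
There are an integer $C_0$ and constants $C>0$, $\tau\in(0,1)$ such that for all positive integers $M,n$,
$$
\sigma_{C_0n}\le\sigma_n/2,\qquad\sigma_n\le CM^\tau\sigma_{Mn}.
$$
\end{lem}
\begin{proof}
For the first bound, apply $\Theta_s$ with $e^{\lambda s}=2$ to $n$ optimal cubes. Each image meets a bounded number of cubes, and \eqref{hom} gives the claim.

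For the second, let $V$ be the linear span of the support of $F$. It is invariant under $\Theta_s$. For large $R$, the map $\Theta\mapsto(\int_{|\xi|\le R}|\Theta\xi|^2\dd F)^{1/2}$ is a norm on the linear maps of $V$. By \eqref{hom},
$$
\int_{|\xi|\le R}|e^{\lambda s}\Theta_{-s}\xi|^2\dd F=\int_{|\Theta_s\xi|\le R}|\xi|^2\dd F\longrightarrow0\qquad(s\to\infty).
$$
A one-parameter matrix group that tends to zero does so exponentially. Hence $\|\Theta_{-s}|_V\|\le Ce^{-bs}$ for $s\ge0$, with some $b>\lambda$.

Take $Mn$ optimal cubes, intersect them with $V$, and apply $\Theta_{-s}$. We get $Mn$ pieces of diameter at most $\delta:=Ce^{-bs}$, whose union $\mathcal U$ satisfies $F(\mathcal U^c)=e^{2\lambda s}\sigma_{Mn}^2$. We choose $s\ge0$ so that $\delta=c'/M$, where $c'\le1$ is a small constant fixed below.

Let $Q_k^*$ be the $1$-neighborhood of $Q_k$. For $k\ne0$ put $s_k=c''/|k|$. The matrix $\bE$ is invertible, so if $c''$ is small, then for all $\xi\in Q_k$ and $u,u'\in[0,s_k]$,
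$$
\Theta_u\xi\in Q_k^*,\qquad|\Theta_u\xi-\Theta_{u'}\xi|\ge c|k||u-u'| .
$$
Thus the arc $(\Theta_u\xi)_{0\le u\le s_k}$ spends at most a fraction $C_1\delta$ of its time in any one piece. Call $k\ne0$ \emph{crowded} if $Q_k^*$ meets more than $1/(2C_1\delta)$ pieces. Each piece meets a bounded number of the sets $Q_k^*$. So at most $C\delta Mn$ indices are crowded, and we fix $c'$ to make this less than $n$.

If $k\ne0$ is not crowded, each of these arcs spends at least half of its time in $Q_k^*\setminus\mathcal U$. Fubini's theorem and \eqref{hom} give
$$
\tfrac12F(Q_k)\le\frac1{s_k}\int_0^{s_k}F\bigl(\Theta_{-u}(Q_k^*\setminus\mathcal U)\bigr)\dd u\le CF(Q_k^*\setminus\mathcal U).
$$
Summing over these $k$, we obtain $\sigma_n^2\le CF(\mathcal U^c)\le CM^{2\lambda/b}\sigma_{Mn}^2$. Take $\tau=\lambda/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: Upper bound for the moments.}
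Fix an integer $q\ge1$ and put $a=\sigma_q^2/q$. Let
$$
F_0=\sum_{k\ne0}\min\bigl(1,a/F(Q_k)\bigr)\,F|_{Q_k}\le F .
$$
Its mass is $\sum_j\min(w_j,a)\ge\sigma_q^2$. Indeed, the first $q$ terms suffice if $w_q\ge a$, and the terms $j\ge q$ suffice otherwise. Let $Y$ be stationary with spectral measure $\frac12(F_0+F_0(-\,\cdot))\le F$. Then $X$ is in law the sum of $Y-Y_0$ and an independent field. For real $\psi$ supported in $\I^N$, Sobolev's inequality on each cube and Plancherel's theorem give
$$
\var\Bigl(\int\psi Y\Bigr)=\int|\hat\psi|^2\dd F_0\le a\sum_k\sup_{Q_k}|\hat\psi|^2\le Ca\sum_{|\iota|\le N}|\partial^\iota\hat\psi|_2^2\le Ca|\psi|_2^2 .
$$
Let $0\le l<n$. By Lemmas \ref{bessel} and \ref{A1},
$$
\var(X_t\mid X_{s_1},\dots,X_{s_l})\ge\var(Y_t\mid Y_0,Y_{s_1},\dots,Y_{s_l})\ge\sigma_q^2/2
$$
for all $t\in\I^N$ outside a set of measure at most $Cn/q$. Taking $q=2^jn$ and using Lemma \ref{regular}, we find
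$$
\int_{\I^N}\var(X_t\mid X_{s_1},\dots,X_{s_l})^{-1/2}\dd t\le C\sum_{j\ge0}\frac{2^{-j}}{\sigma_{2^jn}}\le\frac C{\sigma_n}.
$$
Successive integration of $K_n$ shows that $Z$ exists and that $\|Z\|_n\le C/\sigma_n$.

\smallskip\noindent\textbf{Step 2: Lower bound for the moments.}
Let $\sC_W$ denote the covariance operator of a field $W$ on $L^2(\I^N)$, and write $\D(\sC)=\log\det(I+\sC)$. Put $\eps=\sigma_n^2$ and $h=n/\sigma_n^2$. Jensen's inequality in $t$ gives
$$
\E Z^n\ge\E L^\eps(\mathbf 1_{\I^N})^n\ge(2\pi\sigma_n^2)^{-n/2}\exp\bigl(-\tfrac12\D(h\sC_X)\bigr).
$$
So it suffices to show that $\D(h\sC_X)\le Cn$.

Realize $X$ as $(S-S_0)\oplus X'$, where $S$ is stationary with spectral measure $F$ restricted to the complement of $\overline{Q_0}$. All mean-square derivatives of $X'-S_0$ are bounded on $\I^N$ by one constant. Also,
$$
\sC_X\le2\sC_{X'-S_0}+2\sum_{k\ne0}\sC_k,
$$
where $\sC_k$ has kernel $\int_{Q_k}e^{i\langle s-t,\xi\rangle}F(\mathrm d\xi)$. After conjugation by $e^{i\langle k,t\rangle}$, Lemma \ref{A3} applies to $\sC_k$, with $u(t)=e^{i\langle t,\cdot-k\rangle}\in L^2(Q_k,F)$ and $w=F(Q_k)$. Lemmas \ref{A2} and \ref{A3} therefore give
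$$
\D(h\sC_X)\le Ch^{1/4}+C\sum_{j<n}(hw_j)^{1/4}+Ch\sum_{j\ge n}w_j .
$$
The last term equals $Cn$. By Lemma \ref{regular} we have $h\le Cn^3$ and, for $j<n$,
$$
hw_j\le\frac{2h}j\,\sigma_{\lceil j/2\rceil}^2\le C(n/j)^3 .
$$
So the first two terms are also at most $Cn$.

\smallskip\noindent\textbf{Step 3: Tails.}
Markov's inequality gives $\P(Z>C/\sigma_n)\le e^{-n}$. The Paley--Zygmund inequality for $Z^n$, together with $\sigma_n\le C\sigma_{2n}$, gives
$$
\P(Z>c/\sigma_n)\ge\tfrac14\bigl(\|Z\|_n/\|Z\|_{2n}\bigr)^{2n}\ge e^{-Cn}.
$$
Hence $\mathcal N(cx)-1\le-\log\P(Z>x)\le C\mathcal N(Cx)$. Finally $\mathcal N(x)\to\infty$, and $\mathcal N(2x)\le C_0\mathcal N(x)$ by Lemma \ref{regular}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\nu$ be the law of $\sum_{j\in J}\epsilon_j2^{-j}$, where the $\epsilon_j$ are independent fair bits. Let $F$ be the symmetrization of the measure $r^{-1-2H}\dd r\,\nu(\mathrm d\vartheta)$ in polar coordinates, and take $G=0$. The resulting field has
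$$
\E X_t^2=c\int|t_1\cos\vartheta+t_2\sin\vartheta|^{2H}\nu(\mathrm d\vartheta)\asymp|t|^{2H},
$$
and it is self-similar with index $H$.

Put $m_k=2^{|J\cap[k]|}$ and $n_k=2^km_k$. The support of $\nu$ is covered by $m_k$ intervals of length $2^{-k}$. So the support of $F$ within $\{|\xi|\le2^k\}$ meets at most $Cn_k$ unit cubes, and the mass outside this disc is $C2^{-2kH}$. Thus $\mathcal N(c2^{kH})\le Cn_k$.

Conversely, an interval of length $2^{-k}$ has $\nu$-mass at most $3/m_k$. So a unit cube carries at most a fraction $C/n_k$ of the mass of the annulus $\{2^k\le|\xi|\le2^{k+1}\}$, which is $c2^{-2kH}$. Thus $\mathcal N(C2^{kH})\ge cn_k$. The doubling property of $\mathcal N$ gives $\mathcal N(2^{kH})\asymp n_k$, and Theorem \ref{T3} applies.
\end{proof}

\section{Appendix}

\begin{lem}\label{A1}
For jointly Gaussian vectors $V,V'$ we have
$$
\det\cov(V,V')=\det\cov(V')\,\det\cov(V\mid V').
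$$
Additional conditioning decreases a conditional covariance. If $(W,W')$ is Gaussian and independent of $(V,V')$, then $\cov(V+W\mid V'+W')\ge\cov(V\mid V')$.
\end{lem}
\begin{proof}
The identity is the Schur complement formula. A conditional variance is the squared distance to the span of the conditioning variables, which gives the second claim. For the third, condition also on $(W,W')$.
\end{proof}

\begin{lem}\label{A2}
On nonnegative trace class operators, $\D(\sC)=\log\det(I+\sC)$ is increasing, is at most $\tr\sC$, and is subadditive over sums that converge in trace norm. For $a\ge1$ and any orthonormal basis $(e_k)$,
$$
\D(a\sC)\le a\D(\sC),\qquad\D(\sC)\le\sum_k\log\bigl(1+\langle\sC e_k,e_k\rangle\bigr).
$$
\end{lem}
\begin{proof}
Monotonicity follows from the min-max principle. The trace bound and the two displayed bounds follow from the spectral theorem and the concavity of $\log(1+x)$. Finally,
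$$
\D(\sC_1+\sC_2)-\D(\sC_1)=\D\bigl(\sC_2^{1/2}(I+\sC_1)^{-1}\sC_2^{1/2}\bigr)\le\D(\sC_2),
$$
and the trace bound controls the tail of an infinite sum.
\end{proof}

\begin{lem}\label{A3}
Let $u$ be a smooth map from $\I^N$ into a Hilbert space. Suppose that $u$ and all its partial derivatives have norm at most $\sqrt w$. Then the operator $\sC$ with kernel $\langle u(s),u(t)\rangle$ satisfies $\D(\sC)\le C\min(w,w^{1/4})$, where $C$ depends only on $N$.
\end{lem}
\begin{proof}
We have $\D(\sC)\le\tr\sC\le w$. The Taylor polynomial of $u$ of degree less than $m$ takes values in a space of dimension at most $m^N$, and it approximates $u$ within $\sqrt w\,N^m/m!$. So the eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $\sC$ satisfy $\mu_i\le w(N^m/m!)^2$ for $i>m^N$. Hence $\D(\sC)\le4\sum_i\mu_i^{1/4}\le Cw^{1/4}$.
\end{proof}

\end{document}
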